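\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
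\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Triple points, elliptic bundles, and integral monodromy]
{The Milnor fibration of a triple point arrangement:
from elliptic bundles to integral monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\A$ be a complex arrangement of $n$ hyperplanes whose codimension $2$
flats have multiplicity $2$ or $3$. Papadima and Suciu expressed the
monodromy on the first complex homology of the Milnor fiber $F$ in terms of
the Aomoto--Betti number $\beta_3$. We prove an integral version of their
theorem: $H_1(F,\Z)\cong \Z^{n-1-\beta_3}\oplus\Z[\Z_3]^{\beta_3}\oplus T$,
where $T$ is one of the groups $0$, $\Z_2^2$, $\Z_4^2$, $\Z_7$. Moreover,
$T=0$ if $\beta_3\ne 0$, or if $3\nmid n$, or if there are at most
$32n^2/225$ triple flats. In particular, their formula holds over every
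field of characteristic other than $2$ and $7$. The proof attaches a flat
bundle of elliptic curves to each torsion class, and applies Riemann--Roch
to show that such a class must be large at many triple points. Whether the
three non-zero groups actually occur is left open.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}
\label{sect:intro}

\subsection{The Milnor fibration}
Let $\A$ be a central arrangement of $n\ge 2$ hyperplanes in $\C^{\ell}$,
with reduced defining polynomial $Q$ and complement $M$. The map
$Q\colon M\to\C^*$ is a fibration, with fiber $F=Q^{-1}(1)$ and monodromy
$h$ given by multiplication by $e^{2\pi i/n}$. We regard $H_1(F,\Z)$ as a
$\Z[t]$-module, with $t$ acting through $h$.

The homology of $M$ is torsion-free and depends only on the intersection
lattice $L(\A)$. The homology of $F$ may have torsion \cite{DS, Yo}, and
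little is known about which groups occur. The following problem combines
\cite[Problem 1.1]{PS} with the degree $1$ case of
\cite[Question 1.2]{DS}.

\begin{problem}
\label{prob}
Compute the $\Z[t]$-module $H_1(F,\Z)$ from $L(\A)$, if this is possible.
\end{problem}

\subsection{Combinatorics and the integral monodromy}
The multiplicity of a codimension $2$ flat is the number of hyperplanes
containing it. We write $t_3$ for the number of such flats of multiplicity
$3$. Counting pairs of hyperplanes gives
\begin{equation}
\label{eq:pairs}
t_3\le n(n-1)/6 .
\end{equation}
Let $\sigma\in H^1(M,\FF_3)$ be the class taking the value $1$ on each
meridian. The Aomoto--Betti number $\beta_3=\beta_3(\A)$ is the dimension of
$\{\eta\in H^1(M,\FF_3)\mid \sigma\cup\eta=0\}/\FF_3\,\sigma$; it depends
only on $L(\A)$. Consider the condition
\begin{equation}
\tag{$*$}\label{star}
\text{no codimension $2$ flat of $\A$ has multiplicity $3r$ with $r>1$.}
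\end{equation}

\begin{theorem}[Papadima--Suciu {\cite[Theorems 1.2 and 1.6]{PS}}]
\label{thm:ps}
Assume \eqref{star}. Then each primitive cube root of unity has multiplicity
$\beta_3$ as an eigenvalue of $h$ on $H_1(F,\C)$. Moreover, $\beta_3\le 2$,
and $\beta_3\neq 0$ precisely when $\A$ supports a $3$-net. If all
multiplicities are $2$ or $3$, the characteristic polynomial of $h$ on
$H_1(F,\C)$ is
\begin{equation}
\label{eq:ps}
(t-1)^{n-1}(t^2+t+1)^{\beta_3}.
\end{equation}
\end{theorem}

Our main result lifts formula \eqref{eq:ps} to the integers, up to a group
of order at most $16$.

\begin{theorem}
\label{thm:main}
Suppose all codimension $2$ flats of $\A$ have multiplicity $2$ or $3$. Then
there is an isomorphism of $\Z[t]$-modules
\begin{equation}
\label{eq:main}
H_1(F,\Z)\cong \big(\Z[t]/(t-1)\big)^{n-1-\beta_3}\oplus
\big(\Z[t]/(t^3-1)\big)^{\beta_3}\oplus T,
\end{equation}
where the group $T$ is $0$, $\Z_2^2$, $\Z_4^2$, or $\Z_7$. Furthermore,
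$T=0$ under any one of the following conditions:
\begin{enumerate}
\item[(i)] $\beta_3\ne 0$;
\item[(ii)] $3\nmid n$;
\item[(iii)] $t_3\le 32n^2/225$.
\end{enumerate}
\end{theorem}

Thus, for this class of arrangements, Problem \ref{prob} is solved whenever
the complex monodromy is non-trivial. By (iii), it is also solved whenever
at least $15\%$ of the pairs of hyperplanes meet in flats of multiplicity
$2$. No such assumption is needed for the next statement.

\begin{corollary}
\label{cor:fields}
For $\A$ as in Theorem \ref{thm:main}, the module $H_1(F,\Z[\frac1{14}])$ is
determined by $L(\A)$. Over any field $\KK$ of characteristic other than $2$
and $7$, the characteristic polynomial of $h$ on $H_1(F,\KK)$ is given by
\eqref{eq:ps}.
\end{corollary}

\subsection{Higher multiplicities}
Yoshinaga's icosidodecahedral arrangement \cite{Yo} has $16$ planes, flats
of multiplicity $2$ and $4$ only, and $2$-torsion in $H_1(F,\Z)$. Hence,
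Theorem \ref{thm:main} fails under the weaker hypothesis \eqref{star}. The
part concerning cube roots of unity does extend.

\begin{theorem}
\label{thm:star}
Assume \eqref{star}. Let $\KK$ be a field of characteristic $p\ne 2,3$
containing a primitive cube root of unity $\omega$, and let $\KK_\omega$ be
the rank $1$ local system on $M$ in which each meridian acts by $\omega$.
Then
\[
\dim_{\KK} H^1(M,\KK_{\omega})=\beta_3 ,
\]
except possibly when $p=7$, $\beta_3=0$, and $t_3\ge 7n^2/45$. In that case,
the dimension is at most $1$.
\end{theorem}

\subsection{A local-to-global inequality}
Both theorems rest on one estimate. Suppose $n=3k$, and let
$E=\C/\Z[e^{2\pi i/3}]$. A twisted cohomology class $x$ with coefficients in
the prime-to-$3$ torsion of $E$ has a local value $x_p\in E$ at each triple
flat $p$. Let $d(x)$ be the order of the restriction of $x$ to the torsion
subgroup in homology. We show in Theorem \ref{thm:ineq} that
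\[
\sum_p \Psi(x_p)\ \ge\ k^2\big(1-d(x)^{-2}\big),
\]
where $\Psi$ is an explicit function on $E$, with mean value $3/5$. By
\eqref{eq:pairs}, the sum has fewer than $3k^2/2$ terms. Its average over a
group of classes is therefore less than $9k^2/10$, which leaves very little
room for torsion.

\subsection{Discussion}
Torsion in the homology of Milnor fibers was found by Cohen, Denham, and
Suciu for multiarrangements \cite{CDS}, by Denham and Suciu for arrangements
in higher degrees \cite{DS}, and by Yoshinaga in degree $1$ \cite{Yo}. In
the other direction, Williams \cite{Wi} (for real arrangements) and Liu and
Xie \cite{LX} proved that $H_1(F,\Z)=\Z^{n-1}$ if there is a line on which
all multiplicities greater than $2$ are prime to $n$; see also \cite{Xie}.
This gives case (ii) of Theorem \ref{thm:main}. It does not apply when
$3\mid n$ and each line contains a triple point.

The proof of Theorem \ref{thm:ps} compares pencils with resonance modulo
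$3$, and so it also controls $3$-torsion (Lemma \ref{lem:module}). It gives
no information at other primes, and those are our concern here. Recently,
Xie, Yu, and Zheng \cite{XYZ} used the Hodge index theorem to show that a
complex eigenclass requires many multiple points, and deduced that the
eigenvalues of $h$ have order at most $5$ in rank at least $3$. Theorem
\ref{thm:ineq} is a statement of the same kind for torsion classes, which
cannot be represented by differential forms.

The link between triple points and the curve $E$ comes from work of Libgober
\cite{Li12} and Cogolludo-Agust\'{\i}n and Libgober \cite{CL}. Our
Riemann--Roch argument is modeled on Bogomolov's instability theorem
\cite{Bo}, with local correction terms of the kind used by Wahl \cite{Wa}
and by Bogomolov and de Oliveira \cite{BO}. The configuration of elliptic
curves in Lemma \ref{lem:local} goes back to Hirzebruch \cite{Hi}.

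\subsection{Conclusion}
Theorem \ref{thm:main} falls short of the following statement, which we
have not been able to prove or disprove.

\begin{conjecture}
If all codimension $2$ flats of $\A$ have multiplicity $2$ or $3$, then
$H_1(F,\Z)$ is torsion-free.
\end{conjecture}

A counterexample would have $3\mid n$, no $3$-net, and more than $85\%$ of
the number of triple flats allowed by \eqref{eq:pairs}. We also do not
remove hypothesis \eqref{star}.

\subsection{Organization of the paper}
In \S\ref{sect:cover} we dispose of the prime $3$ and construct the elliptic
bundles. In \S\ref{sect:curves} we estimate a volume invariant of their
restrictions to curves, and in \S\ref{sect:rr} we deduce the local-to-global
inequality. Classes of order $2$ need a separate argument, given in
\S\ref{sect:two}. Theorems \ref{thm:main} and \ref{thm:star} are proved in
\S\ref{sect:proofs}.

\section{The Milnor fiber and the cyclic triple plane}
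\label{sect:cover}

In this section, we translate torsion in $H_1(F,\Z)$ into geometry. A
generic slice changes neither $\pi_1(M)$ nor the flats of codimension $2$,
so we take $\ell=3$. We view $\A$ as an arrangement of lines in $\PP^2$,
with complement $U$. Throughout,
\[
\omega=e^{2\pi i/3},\qquad \Lambda=\Z[\omega],\qquad \theta=1-\omega,\qquad
E=\C/\Lambda .
\]
We let $E'\subset E$ be the group of torsion points of order prime to $3$.
Multiplication by $\theta$ is invertible on $E'$.

\subsection{The monodromy module}
The first step in the next proof is the standard argument behind Libgober's
divisibility theorem \cite{Li82}.

\begin{lemma}
\label{lem:module}
Suppose $\A$ has only double and triple points. Then \eqref{eq:main} holds
for some finite module $T$ of order prime to $3$, annihilated by $t^2+t+1$.
If $3\nmid n$, then $T=0$.
\end{lemma}

\begin{proof}
Put $K=(t-1)H_1(F,\Z)$. The Wang sequence gives $H_1(F,\Z)/K\cong\Z^{n-1}$.
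Hence the torsion subgroup $T$ of $H_1(F,\Z)$ lies in $K$.

Fix a line $L\in\A$. A regular neighborhood of $L$ contains a generic line.
By Zariski's theorem and van Kampen's theorem, $\pi_1(U)$ is therefore
generated by the images of the local groups at the multiple points $p\in L$,
all containing one meridian $g$ of $L$. The local group at $p$ is
$\pi_1(F_p)\rtimes\langle g\rangle$, where $F_p$ is the local Milnor fiber.
Since $F\to U$ is the $n$-fold cyclic cover, $H_1(F,\Z)$ is generated by the
images of the groups $H_1(F_p,\Z)$ and the invariant class of $g^n$. The
local monodromy on homology is trivial at a double point, and has order $3$
at a triple point. So $t^3=1$ on $H_1(F,\Z)$, and $K$ is a $\Lambda$-module.
If $3\nmid n$, then $t^n=1$ forces $K=0$.

By Theorem \ref{thm:ps}, the rank of $K$ is $\beta_3$. To exclude
$3$-torsion, it suffices to show that $\dim_{\FF_3}K/\theta K=\beta_3$. Set
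$\pi=\pi_1(M)$ and $\pi_F=\pi_1(F)$. Then $K=\pi'/\pi_F'$, and
$K/\theta K=\pi'/\pi_F'[\pi,\pi']$. Now, $\Hom(\pi'/[\pi,\pi'],\FF_3)$ is the
kernel of the cup product on $\bigwedge^2H^1(M,\FF_3)$. An element of this
kernel annihilates $\pi_F'$ if and only if it has the form
$\sigma\wedge\eta$. Such elements form a space of dimension $\beta_3$, as
required.

Since $\abs{T}$ is prime to $3$, the module $T$ is a direct summand over
$\Z[\Z_3]$. By the Diederichsen--Reiner classification \cite{Re}, its
complement is a direct sum of copies of $\Z$, $\Lambda$, and $\Z[\Z_3]$. The
coinvariants are $\Z^{n-1}$, so $\Lambda$ does not occur. Counting ranks
gives \eqref{eq:main}.
\end{proof}

\subsection{Local values}
\label{subsec:local}
From now on, we assume \eqref{star} and $n=3k$. Let $\widetilde U\to U$ be
the triple cover $w^3=Q$, with deck transformation
$\tau\colon w\mapsto\omega w$. Set
\[
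P=H_1(\widetilde U,\Z)\otimes_{\Z[\tau]}\Lambda[\tfrac13],
\]
where $\tau$ acts on $\Lambda$ as $\omega$. This is a direct summand of
$H_1(\widetilde U,\Z[\frac13])$. The induced cover of $M$ is both a
$\C^*$-bundle over $\widetilde U$ and, up to homotopy, the mapping torus of
$h^3$. Hence $P\cong H_1(F,\Z[\frac13])/(t^2+t+1)$. By Theorem \ref{thm:ps},
\begin{equation}
\label{eq:P}
P\cong\Lambda[\tfrac13]^{\beta_3}\oplus T ,
\end{equation}
with $T$ finite. When $\A$ has only double and triple points, this is the
group $T$ from Lemma \ref{lem:module}.

By a \emph{class} we mean an element $x\in\Hom_\Lambda(P,E')$. Equivalently,
$x$ is an equivariant element of $H^1(\widetilde U,E')$, or an element of
$H^1(U,E'_\omega)$. Its image is finite. We denote by $d(x)$ the order of
$x|_T$.

If a group has a central element acting on $E'$ by $\omega^{\pm1}$, its
cohomology with coefficients in $E'$ vanishes. Thus $x$ is trivial near each
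point of the lines whose multiplicity is prime to $3$.

Next, blow up a triple point $p$, with exceptional line $e_p$. The preimage
of $e_p$ in the triple cover is an elliptic curve $C_p$, and $\tau$ acts by
$\omega$ on the tangent lines at its three fixed points. The previous
remark applies at the points where $e_p$ meets the three lines, so $x$
extends across $C_p$. Fix an identification $C_p=\C/\Lambda$, with
coordinate $\zeta$ and $\tau(\zeta)=\omega\zeta$. The restriction of $x$ to
$H_1(C_p,\Z)=\Lambda$ then has the form
\[
\gamma\longmapsto \gamma\,\theta x_p ,
\]
for a unique $x_p\in E'$. The map $x\mapsto x_p$ is $\Lambda$-linear, and
$x_p=0$ if and only if $x$ is trivial near $p$. We put
$\supp(x)=\{p\mid x_p\ne0\}$ and $s(x)=\abs{\supp(x)}$.

Let $\varphi$ be the even function on $\R/\Z$ given by
$\varphi(a)=a^2(1-a)^2$ for $0\le a\le 1$. Define $\Psi\colon E\to\R$ by
\begin{equation}
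\label{eq:psi}
\Psi(a+b\omega)=6\big(\varphi(a)+\varphi(b)+\varphi(a-b)\big)
\qquad (a,b\in\R).
\end{equation}
Equivalently, tile $\C$ by unit equilateral triangles with vertices in
$\Lambda$. If $y$ has barycentric coordinates $\lambda_1,\lambda_2,\lambda_3$
in a triangle containing it, then
$\Psi(y)=6\sum\lambda_i^2(1-\lambda_i)^2$. The following theorem will be
proved in \S\ref{sect:rr}.

\begin{theorem}
\label{thm:ineq}
Every class $x$ satisfies
$\sum_p\Psi(x_p)\ge k^2\big(1-d(x)^{-2}\big)$, where the sum runs over the
triple points of $\A$.
\end{theorem}

\subsection{Flat elliptic bundles}
\label{subsec:bundles}
Fix a class $x$, with image $G\subset E'$, and write $s=s(x)$. Let $X$ be
the blow-up of $\PP^2$ at $\supp(x)$. Let $H$ be the class of a line, put
$e=\sum e_p$, and let $D\sim 3(kH-e)$ be the strict transform of the union
of the lines. The triple cover extends to a normal surface $S_1\to X$, given
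locally by $w^3=z$, where $z$ is an equation of $D$. Let $S\to S_1$ be the
minimal resolution, and let $R$ be the Cartier divisor $\{w=0\}$ on either
surface. Then $D$ pulls back to $3R$. On $S$ we have
\begin{equation}
\label{eq:numbers}
H^2=3,\qquad H\cdot R=3k,\qquad R^2=3(k^2-s),\qquad
R\cdot C_p=-C_p^2=3 .
\end{equation}

By \S\ref{subsec:local}, the class $x$ defines an \'etale $G$-cover
$Y\to S_1$. Let $\cE=(Y\times E)/G$ be the associated flat bundle, with
fiber $E$ and with holonomy acting by the translations $x(\gamma)$. We use
the same letters for the pullbacks to $S$.

Since $x$ is equivariant, $\tau$ lifts to an automorphism of $Y$, which we
fix. On the fiber over a point of $R$, it acts as an affine map with linear
part $\omega$, and so it has a unique fixed point. These fixed points form a
section of $Y$ over $R$, which extends to an analytic neighborhood. Hence
$\cE$ has a preferred flat trivialization near $R$, with fiber coordinate
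$u\in E$, in which $\tau$ multiplies both $w$ and $u$ by $\omega$. We call
the points with $w=u=0$ \emph{marked}.

Choose an integer $r\ge1$ with $rG=0$. Multiplication by $r$ induces a map
$\cE\to E$. Let $\Theta$ be $r^{-2}$ times the pullback of the origin. This
is a nef $\Q$-divisor of degree $1$ on the fibers, and $\Theta^2\equiv0$.

\section{Elliptic bundles over curves}
\label{sect:curves}

We now attach a number $\Phi(C)$ to the restriction of $\cE$ to a curve $C$.
We bound it from below when $C=C_p$, and from above when $C$ is very
general.

\subsection{A volume invariant}
Let $C\subset S$ be a smooth, connected, projective curve, and choose
$m\ge1$ distinct points of $C\cap R$. Blow up the $m$ marked points above
them in the surface $\cE_C=\cE|_C$. Let $\Xi=\sum\Xi_i$ be the exceptional
divisor, and let $f$ be the class of a fiber. For $b\in\R$, put
\[
\Delta_b=\Theta-\Xi+bm f,\qquad v(b)=\vol(\Delta_b)/m .
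\]
Note that $\Delta_b^2=m(2b-1)$. We will use the basic properties of the
volume \cite[\S2.2, \S11.4]{La}: it is continuous, it does not decrease when
an effective class is added, it equals the self-intersection on nef classes,
and its square root is concave on the big cone.

We have $v(b)=0$ for $b<0$, because $\Delta_b\cdot\Theta<0$. We have
$v(b)=2b-1$ for $b\ge1$, because $\Delta_1\equiv\Theta+\sum(f-\Xi_i)$ is
nef. Writing $a_+=\max(a,0)$, define
\[
\Phi(C)=12\int_{\R}\big(v(b)-(2b-1)_+\big)\,db .
\]
The integrand is non-negative, by Riemann--Roch.

\subsection{The curve over a triple point}
On $C_p$ we use all three points of $R\cap C_p=\theta^{-1}\Lambda/\Lambda$.
The surface $\cE_{C_p}$ is the quotient of $\C\times E$ by the action
\[
\gamma\cdot(\zeta,u)=(\zeta+\gamma,\,u+\gamma\theta x_p),\qquad
\gamma\in\Lambda ,
\]
and we may assume that $\tau(\zeta,u)=(\omega\zeta,\omega u)$. The marked
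points are then the points $(a/\theta,ax_p)$ with $a\in\Lambda$, since these
lie in $Y$ and are fixed by $\tau$. Consequently, for each $y\in\C$
representing $x_p$, the equation
\begin{equation}
\label{eq:section}
u=\theta y\zeta
\end{equation}
defines a section $\Gamma_y$ passing through all three marked points.

\begin{lemma}
\label{lem:local}
We have $\Phi(C_p)\ge 1-\Psi(x_p)$.
\end{lemma}

\begin{proof}
Let $\lambda_1,\lambda_2,\lambda_3$ be the barycentric coordinates of $x_p$.
There are representatives $y_1,y_2,y_3$ of $x_p$ with $\abs{y_i-y_j}=1$ for
$i\ne j$ and $\sum\lambda_iy_i=0$. Put
\[
b_0=\sum\lambda_i\abs{y_i}^2=\tfrac12\Big(1-\sum\lambda_i^2\Big).
\]
On the abelian surface $\cE_{C_p}$, the numerical classes of $\Theta$, $f$,
and $\Gamma_y$ correspond, up to a common factor, to the Hermitian forms
$\abs{du}^2$, $\abs{d\zeta}^2$, and $\abs{du-\theta y\,d\zeta}^2$. Hence
\[
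\sum\lambda_i\Gamma_{y_i}\equiv\Theta+3b_0f,\qquad
\Gamma_{y_i}\cdot\Gamma_{y_j}=3\abs{y_i-y_j}^2 .
\]
The strict transforms $\Gamma_1,\Gamma_2,\Gamma_3$ of these sections are
thus disjoint, with self-intersection $-3$, and
$\Delta_{b_0+c}\equiv\sum\lambda_i\Gamma_i+3cf$.

For $c\ge0$, the class $\sum\min(\lambda_i,c)\Gamma_i+3cf$ is nef, and
$\Delta_{b_0+c}$ exceeds it by an effective class. Computing its square, we
get
\[
v(b_0+c)\ge \Big(2c-\sum\lambda_i^2\Big)+\sum(\lambda_i-c)_+^2 .
\]
The first term on the right equals $2b-1$ at $b=b_0+c$. Integration over
$c\ge0$ now gives
\[
\Phi(C_p)\ge 4\sum\lambda_i^3-3\Big(\sum\lambda_i^2\Big)^2
=1-6\sum\lambda_i^2(1-\lambda_i)^2 .
\]
For the last equality, use $\sum\lambda_i=1$ to write both sides as
$1+12\lambda_1\lambda_2\lambda_3-12(\sum_{i<j}\lambda_i\lambda_j)^2$.
\end{proof}

\subsection{Very general curves}
The next lemma is where torsion enters. See \cite{GS} for general
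restriction theorems of this type.

\begin{lemma}
\label{lem:lefschetz}
Let $C$ be a very general member of a very ample complete linear system on
$S$. If an irreducible curve in $\cE_C$ has degree $N>0$ over $C$, then
$d(x)$ divides $N$. In particular, if $\cE\to S$ has a rational section,
then $d(x)=1$.
\end{lemma}

\begin{proof}
Add up the $N$ local branches of the curve in flat coordinates, and take the
differential. The result is a holomorphic $1$-form $\alpha$ on $C$ with
$\int_\gamma\alpha\equiv Nx(\gamma)\bmod\Lambda$, for all
$\gamma\in H_1(C,\Z)$. So $[\alpha]$ lies in the lattice
$H^1(C,r^{-1}\Lambda)$.

This lattice is countable and $C$ is very general, so $[\alpha]$ remains of
type $(1,0)$ under parallel transport in the family of smooth members. Its
monodromy orbit thus consists of lattice points of $H^{1,0}(C)$ of constant
norm $i\int\alpha\wedge\bar\alpha$, and is finite. The monodromy group is
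generated by Picard--Lefschetz transvections, and a transvection fixes each
vector having a finite orbit. Hence $[\alpha]$ is invariant, and so it is
the restriction of a class in $H^1(S,\C)$; see \cite[Chapters 3 and 4]{Vo}.

Since $H_1(C,\Z)$ surjects onto $H_1(S,\Z)$, it follows that $Nx$ is the
reduction modulo $\Lambda$ of a homomorphism $H_1(\widetilde U,\Z)\to\C$.
Therefore $Nx$ vanishes on $T$.
\end{proof}

\begin{lemma}
\label{lem:global}
For $C$ as in Lemma \ref{lem:lefschetz}, and any choice of the $m$ points,
$\Phi(C)\le d(x)^{-2}$.
\end{lemma}

\begin{proof}
Write $d=d(x)$. Let $\Gamma\subset\cE_C$ be an irreducible curve of degree
$N>0$ over $C$, with multiplicities $\mu_i\le N$ at the marked points. The
canonical bundle of $\cE_C$ is pulled back from $C$. Adjunction and the
Hurwitz formula therefore give $\Gamma^2\ge\sum\mu_i(\mu_i-1)$. Since
$(\Gamma-N\Theta)\cdot f=0$, the Hodge index theorem gives
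$\Gamma^2\le 2N\,\Theta\cdot\Gamma$. Hence the strict transform $\Gamma'$
satisfies
\[
\Delta_b\cdot\Gamma'\ge
\sum_{i=1}^m\Big(\frac{\mu_i(\mu_i-1)}{2N}-\mu_i+bN\Big)
\ge mN\Big(b-\frac12-\frac1{2N}\Big).
\]
We have $N\ge d$, and $\Delta_b$ is non-negative on the components of
fibers. So $\Delta_b$ is nef, and $v(b)=2b-1$, for all
$b\ge b_1:=\frac12+\frac1{2d}$.

By concavity, $\sqrt{v}$ lies below its right-hand tangent at $b_1$ wherever
it is positive. That is, $v(b)\le d\,(b-b_1+1/d)_+^2$. Integrating over
$b\le b_1$, we find
$\Phi(C)\le 12\big(\frac1{3d^2}-\frac1{4d^2}\big)=d^{-2}$.
\end{proof}

\section{Riemann--Roch and the local-to-global inequality}
\label{sect:rr}

In this section, we prove Theorem \ref{thm:ineq} by estimating in two ways
the cohomology of a sequence of vector bundles on $S$. The integer $N$ tends
to infinity through factorials, so that all denominators are eventually
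cleared.

\subsection{A sequence of vector bundles}
Let $V_0$ be the direct image on $S$ of $\cO_{\cE}(N\Theta)$. It has rank
$N$ and comes from a representation of $G$, so it is a direct sum of torsion
line bundles. Let $V\subset V_0$ be the direct image of
$I^N\cO_{\cE}(N\Theta)$, where $I=(w,u)$ is the ideal of the marked locus.
Put $W=V(\frac N2R)$.

Choose a basis $\vartheta_1,\dots,\vartheta_N$ of $H^0(E,N\Theta)$ with
distinct vanishing orders $o_a\in[0,N]$ at the origin. In the preferred
trivialization near $R$,
\begin{equation}
\label{eq:basis}
V=\bigoplus_a\cO_S\cdot w^{N-o_a}\vartheta_a .
\end{equation}
Thus $W$ is locally free, and $V_0/V\cong\bigoplus_a\cO_{(N-o_a)R}$. By
Riemann--Roch and \eqref{eq:numbers},
\begin{equation}
\label{eq:chi}
\chi(W)=\sum_a\chi\big(\cO_S((o_a-\tfrac N2)R)\big)
=\frac{N^3}{8}(k^2-s)+O(N^2).
\end{equation}

\subsection{Cohomology on a curve}
Take a curve $C$ with $m$ points, as in \S\ref{sect:curves}. Define a bundle
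$W_C$ on $C$ by the same recipe, with $R$ replaced by the reduced divisor
formed by those points. For a line bundle $L$ on $C$ of degree $cmN$, we
have
\begin{equation}
\label{eq:hcurve}
\begin{aligned}
h^0(W_C\otimes L)&=\tfrac12 mN^2\,v(\tfrac12+c)+o(N^2),\\
h^1(W_C\otimes L)&=\tfrac12 mN^2\big(v(\tfrac12+c)-2c\big)+o(N^2),
\end{aligned}
\end{equation}
uniformly in $L$, for bounded $c$. Indeed, for fixed rational $c$ and $L$ a
multiple of a fixed point, the first formula is the definition of the
volume. The general case follows by continuity, because $L$ embeds in every
line bundle of degree at least $\deg L+g(C)$. The second formula follows
from the first, since $\deg W_C=O(N)$.

Moreover, by \eqref{eq:basis}, the group $H^0$ vanishes for $\deg L<-mN/2$,
and $H^1$ vanishes for $\deg L>mN/2+2g(C)$.

Now let $A$ be a line bundle of degree $a>0$ on $C$, and let $B$ be an
effective divisor of degree $\varepsilon m$, with $0\le\varepsilon\le1/2$.
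Summing \eqref{eq:hcurve} gives Riemann sums with step $a/(mN)$, whence
\begin{multline}
\label{eq:sum}
\sum_{i<0}h^0\big(W_C(NB)\otimes A^i\big)
+\sum_{i\ge0}h^1\big(W_C(-NB)\otimes A^i\big)\\
=\frac{m^2N^3}{24a}\big(\Phi(C)+O(\varepsilon)\big)+o(N^3).
\end{multline}
The constant in $O(\varepsilon)$ is absolute, as $0\le v\le1$ on $[0,1]$.
Each summand is $O(N^2)$, so adding or omitting one has no effect.

\subsection{Proof of Theorem \ref{thm:ineq}}
Let $\mathbf C=\sum_{p\in\supp(x)}C_p$, and consider the number
\[
\kappa_N=h^0\big(S,W(N\mathbf C)\big)+h^2\big(S,W(-N\mathbf C)\big).
\]

\emph{The lower bound.} Near $p$, the equation of $\A$ is a binary cubic
form times a unit, and the unit has a holomorphic cube root. So a
neighborhood of $C_p$ in $S$ is isomorphic to a neighborhood of the zero
section in its normal bundle, with $R$ consisting of three fibers. The flat
bundle $\cE$ and its marked locus are pulled back from $C_p$ on this
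neighborhood. Hence $W$ is the pullback of $W_{C_p}$ there.

Let $A_p$ be the conormal bundle of $C_p$, which has degree $3$, and put
$\mathcal Q=W(N\mathbf C)/W(-N\mathbf C)$. Expanding in powers of the fiber
coordinate, we obtain
\begin{align*}
h^0(\mathcal Q)&=\sum_p\sum_{-N\le i<N}h^0(W_{C_p}\otimes A_p^i),\\
\chi(W(-N\mathbf C))&=\chi(W)-\sum_p\sum_{0\le i<N}
\chi(W_{C_p}\otimes A_p^i).
\end{align*}
The long exact sequence for $\mathcal Q$ shows that
$\kappa_N\ge h^0(\mathcal Q)+\chi(W(-N\mathbf C))$. Apply \eqref{eq:sum} on
each $C_p$, with $m=a=3$ and $B=0$. Together with \eqref{eq:chi} and Lemma
\ref{lem:local}, this yields
\begin{equation}
\label{eq:lower}
\liminf_{N}\frac{8\kappa_N}{N^3}\ \ge\ k^2-s+\sum_p\Phi(C_p)\ \ge\
k^2-\sum_p\Psi(x_p).
\end{equation}

\emph{The upper bound.} Fix a very ample divisor $A_0$ on $S$. For large
$j$, let $C$ be a very general member of the very ample system $\abs{A}$,
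where $A=A_0+jH$. For any vector bundle $\cF$ on $S$, the restriction
sequences give
\[
h^0(S,\cF)\le\sum_{i\le0}h^0(C,\cF(iA)|_C),\qquad
h^2(S,\cF)\le\sum_{i\ge1}h^1(C,\cF(iA)|_C).
\]

Write $R=R'+R''$, where $R'$ is the reduced sum of the components mapping
onto the lines, and $R''$ is contracted to points in $\PP^2$. Use the
$m=R'\cdot C$ points of $R'\cap C$ to define $W_C$, and put
$B=(\mathbf C+R'')|_C$. By \eqref{eq:basis}, there are inclusions of bundles
of equal rank
\[
W(N\mathbf C)|_C\subset W_C(NB),\qquad
W_C(-NB)\subset W(-N\mathbf C)|_C .
\]
Thus $\kappa_N$ is bounded by the left side of \eqref{eq:sum}, up to
$O(N^2)$. Here $m=3kj+O(1)$ and $a=A^2=3j^2+O(j)$. The degree of $B$ does
not depend on $j$, because $H\cdot(\mathbf C+R'')=0$. By Lemma
\ref{lem:global},
\[
\limsup_{N}\frac{8\kappa_N}{N^3}\le
\frac{m^2}{3a}\big(d(x)^{-2}+O(1/j)\big).
\]
As $j\to\infty$, the right side tends to $k^2d(x)^{-2}$. Comparison with
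\eqref{eq:lower} finishes the proof. \qed

\section{Classes of order two}
\label{sect:two}

Since $\Psi=3/4$ at points of order $2$, Theorem \ref{thm:ineq} only gives
$s(x)\ge k^2$ for a class of order $2$ with $d(x)=2$. The goal of this
section is the following improvement.

\begin{prop}
\label{prop:two}
Suppose $\A$ has only double and triple points. If $2x=0$ and $d(x)=2$, then
$s(x)>32k^2/25$.
\end{prop}

We keep these assumptions until the end of the section. Note that $G=E[2]$.

\subsection{Logarithmic forms}
The next lemma is a case of a bound of Dimca and Sernesi \cite{DSe}. We
include a short proof.

\begin{lemma}
\label{lem:log}
If $m>k$, then the reflexive sheaf $\Omega^1_{\PP^2}(\log\A)(-m)$ has no
non-zero section.
\end{lemma}

\begin{proof}
In local coordinates, $\Omega^1_{\PP^2}(\log\A)$ has basis $dz_1/z_1$,
$dz_2/z_2$ at a double point. At a triple point with cubic equation $q$, it
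has basis $dq/q$, $(z_1dz_2-z_2dz_1)/q$. After multiplication by $w$, each
of these forms is regular on $S$: the first three have logarithmic poles
where $w$ vanishes, and the last becomes a regular $1$-form pulled back from
$C_p$, up to a unit.

So, if $\eta$ is a section and $g$ is a homogeneous polynomial of degree
$m-k$, then $gQ^{1/3}\eta$ is a regular $1$-form on $S$. It is therefore
closed. Comparing two choices of $g$ gives $d(g/g')\wedge\eta=0$. As $m>k$,
the differentials $d(g/g')$ span the cotangent space at a general point,
and so $\eta=0$.
\end{proof}

\subsection{A rank two bundle}
Scale the Weierstrass function $\wp$ of $E$ so that its finite branch values
are the cube roots of $1$. The involution $u\mapsto-u$ commutes with the
holonomy of $\cE$ and with $\tau$. Dividing by it and by $\tau$, we obtain a
flat $\PP^1$-bundle on $X\setminus D$. Near $D$, the function
\[
\xi=w^2\wp(u)
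\]
is invariant. Using $\xi$ as a fiber coordinate, we extend our bundle to a
$\PP^1$-bundle on $X$. Since $X$ is rational, this is the bundle of lines
$\PP(\cV)$ in an algebraic vector bundle $\cV$ of rank $2$.

The flat bundle becomes trivial on $Y$. By the formula for $\xi$, the
pullback of $\PP(\cV)$ to $Y$ is the projectivized kernel of a surjection
$\cO_Y^2\to\cO_{2R}$. This kernel has $c_1=-2R$ and $c_2=0$. Therefore,
\begin{equation}
\label{eq:disc}
c_1(\cV)^2-4c_2(\cV)=\tfrac49D^2=4(k^2-s).
\end{equation}

Let $\cB\subset\PP(\cV)$ be the closure of the locus of branch values.
Writing $\xi=\xi_1/\xi_0$, its equation near $D$ is
\[
\xi_0(\xi_1^3-z^2\xi_0^3)=0 .
\]
The discriminant of a binary quartic has degree $6$ in the coefficients, and
here its divisor is $4D$. Denoting by $T_{\rm rel}$ the relative tangent
bundle, we infer that
\begin{equation}
\label{eq:branch}
\cB\equiv 2T_{\rm rel}+\tfrac23D .
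\end{equation}

For $p\in\supp(x)$, represent $x_p$ by a number $y$ for which $2y$ is a unit
of $\Lambda$. The section \eqref{eq:section} meets the $2$-torsion of the
fibers only at the marked points, and it does so transversally. It thus
descends to a section $\psi_p$ of $\PP(\cV)|_{e_p}$ disjoint from $\cB$. By
\eqref{eq:branch}, the self-intersection of $\psi_p$ is $-1$. After twisting
$\cV$, we may assume that $\cV|_{e_p}\cong\cO\oplus\cO(-1)$, with $\psi_p$
given by the first summand.

The kernel of $\cV\to\bigoplus_p\cO_{e_p}(-1)$ is trivial on each $e_p$, so
it is the pullback of a bundle $\cV'$ on $\PP^2$. Each of these $s$
elementary transformations raises $c_1^2-4c_2$ by $1$. By \eqref{eq:disc},
\[
c_1(\cV')^2-4c_2(\cV')=4k^2-3s .
\]

\subsection{Proof of Proposition \ref{prop:two}}
We may assume that $4k^2-3s>0$. Then $\cV'$ is unstable \cite{Bo}. So there
is an exact sequence $0\to\cO(a)\to\cV'\to J(a-\delta)\to0$, with $J$ an
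ideal sheaf of finite colength, where
\begin{equation}
\label{eq:delta}
\delta>0,\qquad \delta^2\ge 4k^2-3s .
\end{equation}
It suffices to prove that $\delta<2k/5$.

The subsheaf $\cO(a)$ defines a rational section $\psi$ of $\PP(\cV)$, that
is, a map $L\to\cV$ from a line bundle, with isolated zeros. Put
$\cN=\det\cV\otimes L^{-2}$, so that $\cN\cdot H=-\delta$. By Lemma
\ref{lem:lefschetz}, $\psi$ does not lift to a rational section of $\cE$. In
particular, it is not contained in $\cB$. By \eqref{eq:branch}, the
effective divisor $Z=\psi^*\cB$ satisfies
\[
Z\equiv2\cN+\tfrac23D,\qquad Z\cdot H=2(k-\delta).
\]

Each number $\cN\cdot e_p$ is odd and at least $-1$. If it equals $-1$, then
$\psi$ is regular along $e_p$ and restricts to $\psi_p$, so $Z$ misses
$e_p$. Hence, for each non-exceptional component $C$ of $Z$,
\begin{equation}
\label{eq:NC}
\cN\cdot C=-\delta\,H\cdot C-\sum_p(\cN\cdot e_p)(e_p\cdot C)
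\le-\delta\,H\cdot C-e\cdot C .
\end{equation}

The derivative of $\psi$ with respect to the flat connection is a rational
section $\varpi$ of $\Omega^1_X\otimes\cN$, regular off $D$. Near $D$, in
terms of the components $(\psi_0,\psi_1)$ of $\psi$,
\begin{equation}
\label{eq:varpi}
\varpi=\psi_0\,d\psi_1-\psi_1\,d\psi_0-\tfrac23\psi_0\psi_1\,\frac{dz}{z}.
\end{equation}
We have $\varpi\ne0$, since $E[2]$ fixes no point of $E/{\pm1}$. If
$C\not\subset D$ has multiplicity $c\ge1$ in $Z$, then $\varpi$ vanishes to
order exactly $c-1$ along $C$, because $\cB$ is flat off $D$.

\smallskip
\emph{Step 1. Some component of $Z$ not contained in $D\cup e$ has
multiplicity $1$.}

Suppose not. Along a component not contained in $D\cup e$, of multiplicity
$c$, the order of $\varpi$ is then $c-1\ge c/2$. For a line of $D$ occurring
in $Z$ with multiplicity $c$, there are two possibilities. Either $\psi_0$
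vanishes to order $c$ along it, or $\psi_1$ vanishes along it and $c=2$. By
\eqref{eq:varpi}, the order of $\varpi$ as a logarithmic form is at least
$c$ in the first case, and at least $1$ in the second. So, along every
non-exceptional component, the order is at least $c/2$, with strict
inequality if $c$ is odd.

Now pull back the double cover $\cE/\tau\dashrightarrow\PP(\cV)$ by $\psi$.
We get a double cover of $\PP^2$, branched exactly along the non-exceptional
components of $Z$ with $c$ odd. (Near $D$, the cover is generated by
$\wp'(u)$, whose square is a constant multiple of $(\xi^3-z^2)/z^2$.) If no
such component existed, the cover would split, and $\psi$ would lift to
$\cE$. Hence some $c$ is odd.

It follows that $\varpi$, viewed as a section of
$\Omega^1_{\PP^2}(\log\A)(-\delta)$, vanishes on a divisor of degree greater
than $k-\delta$. Dividing by an equation of this divisor contradicts Lemma
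\ref{lem:log}.

\smallskip
\emph{Step 2. Two degree counts.}

Let $C$ be a component as in Step 1, with normalization
$\nu\colon\widetilde C\to C$. The restriction of $\psi$ extends to a section
over $\widetilde C$ lying in $\cB$. On each branch of $C$ at a point of $D$,
either $\psi_1^3=z^2\psi_0^3$ or $\psi_0=0$ holds identically. Let $i_+$ and
$i_-$ be the sums of the orders of $z$ on the branches of the first and
second kind. Then $i_++i_-=D\cdot C\le3k\,H\cdot C$.

The normal bundle of this section has degree at most $\cN\cdot C$. Off $D$,
it is flat. On the two kinds of branches, it has the multivalued flat
generators $z^{2/3}\,\partial/\partial\xi$ and
$z^{-2/3}\,\partial/\partial(\xi^{-1})$, respectively. Its degree therefore
equals $\frac23(i_+-i_-)$. With \eqref{eq:NC}, this gives
\begin{equation}
\label{eq:count1}
\tfrac43\,i_+\le(2k-\delta)\,H\cdot C .
\end{equation}

Next, $\varpi$ induces a non-zero rational section of the rank $2$ bundle
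$\nu^*(\Omega^1_X\otimes\cN)$. By \eqref{eq:varpi}, it has no pole on a
branch of the second kind. On a branch of the first kind,
$\ord\psi_1\ge\frac23\ord z$, so the pole has order at most $\frac13\ord z$.
The Euler sequence of $\PP^2$ embeds $\Omega^1_X$ in $\cO_X(e-H)^3$, and this
map is injective on fibers off $e$. Thus
$(\cN+e-H)\cdot C+\frac13i_+\ge0$. Using \eqref{eq:NC} again, we get
\begin{equation}
\label{eq:count2}
(\delta+1)\,H\cdot C\le\tfrac13\,i_+ .
\end{equation}

Inequalities \eqref{eq:count1} and \eqref{eq:count2} give $5\delta\le2k-4$.
By \eqref{eq:delta}, we conclude that $4k^2-3s<4k^2/25$, that is,
$s>32k^2/25$. \qed

\section{From local values to torsion}
\label{sect:proofs}

We finish by averaging the above estimates over suitable families of
classes. We still assume \eqref{star} and $n=3k$, so that
$t_3<3k^2/2$, by \eqref{eq:pairs}.

\subsection{The possible orders}

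\begin{prop}
\label{prop:orders}
The group $T$ in \eqref{eq:P} is either isomorphic to $\Z_7$ or annihilated
by $4$.
\end{prop}

\begin{proof}
The classes vanishing on the free summand in \eqref{eq:P} form a module
$\Hom_\Lambda(T,E')\cong T$. For such a class, $d(x)$ is the order of $x$.
Let $T'$ be a subgroup of this module.

Up to the constant $1/30$, the function $\varphi$ is the fourth Bernoulli
polynomial. Its mean over the subgroup of order $q$ of $\R/\Z$ is therefore
$(1-q^{-4})/30$. Each of the three arguments of $\varphi$ in \eqref{eq:psi}
defines a homomorphism $E\to\R/\Z$. Hence, for each $p$, the mean of
$\Psi(x_p)$ over $x\in T'$ is at most $18/30=3/5$. Averaging Theorem
\ref{thm:ineq} over $T'$, we obtain
\begin{equation}
\label{eq:mean}
\rho(T'):=\frac1{\abs{T'}}\sum_{x\in T'}\frac1{\ord(x)^2}
\ \ge\ 1-\frac{3t_3}{5k^2}\ >\ \frac1{10}.
\end{equation}

For a prime $q\ge11$ we have $\rho(\Z_q)<q^{-1}+q^{-2}<1/10$. For a group of
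order $25$ or $49$ we have $\rho<2/25$. Finally,
\[
\rho(\Z_2^2\oplus\Z_7)=\frac{55}{784},\qquad \rho(\Z_8^2)=\frac{13}{256}.
\]
By \eqref{eq:mean}, none of these groups embeds in $T$. The primes $2$ and
$5$ are inert in $\Lambda$, so an element of order $2$, $5$, or $8$
generates a submodule isomorphic, as a group, to $\Z_2^2$, $\Z_5^2$, or
$\Z_8^2$. Since $T$ has no $3$-torsion, the claim follows.
\end{proof}

\subsection{The possible ranks}

\begin{prop}
\label{prop:ranks}
Let $\mathfrak p$ be a prime ideal of $\Lambda$ with $T/\mathfrak pT\ne0$.
\begin{enumerate}
\item If $\mathfrak p\mid7$, then $\beta_3=0$ and $t_3\ge7k^2/5$.
\item If $\mathfrak p=(2)$ and $\A$ has only double and triple points, then
$\beta_3=0$, $t_3>32k^2/25$, and $T/2T\cong\Lambda/(2)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\FF_q=\Lambda/\mathfrak p$, so that $q=7$ or $4$. The $\FF_q$-vector
space $\mathsf V=\Hom_\Lambda(P,E[\mathfrak p])$ has dimension
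$\beta_3+\dim T/\mathfrak pT$. The classes vanishing on $T$ form a proper
subspace $\mathsf V_0$, of dimension $\beta_3$. We claim that each
$x\in\mathsf V\setminus\mathsf V_0$ satisfies
\begin{equation}
\label{eq:supp}
s(x)\ge\tfrac75k^2\quad\text{if $q=7$},\qquad
s(x)>\tfrac{32}{25}k^2\quad\text{if $q=4$}.
\end{equation}
For $q=4$, this is Proposition \ref{prop:two}. For $q=7$, every non-zero
point of $E[\mathfrak p]$ has barycentric coordinates
$(\frac17,\frac27,\frac47)$, up to order, and so $\Psi=240/343$ there.
Theorem \ref{thm:ineq} then reads $\frac{240}{343}s(x)\ge\frac{48}{49}k^2$,
which is the claim. The bounds on $t_3$ follow.

It remains to show that $\dim\mathsf V=1$. Suppose otherwise. We first find
classes $x_0,x\in\mathsf V$ such that $s(x_0)\ge k^2$ and the affine line
$x+\FF_qx_0$ misses $\mathsf V_0$.

If $\beta_3=0$, any two independent classes will do, by \eqref{eq:supp}. If
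$\beta_3\ne0$, then $\A$ supports a $3$-net, by Theorem \ref{thm:ps}. So we
may write $Q=Q_1Q_2Q_3$ with $Q_1+Q_2+Q_3=0$, and the base points of this
pencil are $k^2$ triple points of $\A$; see \cite{FY}. The map
$(Q_1:Q_2:w)$ sends $\widetilde U$ equivariantly to a plane cubic isomorphic
to $E$. For each base point $p$, it extends to an isomorphism from $C_p$ to
this cubic. Reducing the induced map $P\to\Lambda[\frac13]$ modulo
$\mathfrak p$, we get a class $x_0\in\mathsf V_0$ with $s(x_0)\ge k^2$. We
then take any $x\notin\mathsf V_0$.

At each point of $\supp(x_0)$, exactly one of the $q$ classes $x+cx_0$ has
local value zero. Hence one of them has support of size at most
\[
t_3-\frac{k^2}{q}<\Big(\frac32-\frac1q\Big)k^2 .
\]
Since $19/14<7/5$ and $5/4<32/25$, this contradicts \eqref{eq:supp}.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
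Lemma \ref{lem:module} gives the decomposition \eqref{eq:main}, as well as
case (ii). So let $n=3k$, and suppose $T\neq0$. By Proposition
\ref{prop:orders}, either $T\cong\Z_7$ or $4T=0$. In the second case, $T$ is
a cyclic $\Lambda$-module, by Proposition \ref{prop:ranks}; thus it is
$\Lambda/(2)\cong\Z_2^2$ or $\Lambda/(4)\cong\Z_4^2$. In both cases,
Proposition \ref{prop:ranks} gives $\beta_3=0$ and
$t_3>32k^2/25=32n^2/225$. This proves (i) and (iii).
\end{proof}

Corollary \ref{cor:fields} follows by tensoring \eqref{eq:main} with
$\Z[\frac1{14}]$ or with $\KK$.

\begin{proof}[Proof of Theorem \ref{thm:star}]
Suppose $3\nmid n$. The class of a scalar loop is central in $\pi_1(M)$ and
acts by $\omega^n\ne1$, so $H^1(M,\KK_\omega)=0$. Also $\beta_3=0$, by
Theorem \ref{thm:ps}.

Suppose $3\mid n$. Then $H^1(M,\KK_\omega)\cong\Hom_\Lambda(P,\KK)$, which
has dimension $\beta_3+\dim_{\KK}T\otimes_\Lambda\KK$. By Proposition
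\ref{prop:orders}, the last term vanishes unless $p=7$ and $T\cong\Z_7$, and
then it is at most $1$. In that case, Proposition \ref{prop:ranks} gives
$\beta_3=0$ and $t_3\ge7n^2/45$.
\end{proof}

\end{document}
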